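\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection}{1em}{}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Bcal}{\mathcal{B}}
\DeclareMathOperator{\Ind}{Ind}

\title{Flat manifolds with regular holonomy representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
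We prove a sharp quantitative form of the Auslander--Kuranishi theorem. The regular representation of any finite group $G$ is the rational holonomy representation of a closed flat manifold. Hence the least dimension of a flat manifold with holonomy group $G\neq1$ is at most $|G|$, and we show that equality holds exactly when $|G|$ is prime.

We also prove the corresponding form of the Hiller--Sah theorem. If $G$ is the holonomy group of some flat manifold with $b_1=0$, then there is such a manifold of dimension $|G|-1$, and this is optimal for infinitely many groups. For nilpotent groups we establish the dimension bound predicted by Szczepa\'nski's multiplicity-free conjecture.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Main results}
By Bieberbach's theorems, the fundamental group of a closed flat manifold of dimension $n$ is an extension
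\[
0\to L\to\Gamma\to G\to1,
\]
where $L\simeq\Z^n$ and the finite group $G$, the holonomy group, acts faithfully on $L$. The $\Q G$-module $\Q\otimes L$ is the \emph{rational holonomy representation}. In 1957 Auslander and Kuranishi showed that every finite group occurs in this way \cite{AK}. Estimating the least dimension $d(G)$ in which $G$ occurs is a classical problem, see \cite{HMSS,Ple,Szc}.

Calabi's construction builds all flat manifolds from tori and flat manifolds with $b_1=0$. The holonomy groups of the latter were found by Hiller and Sah \cite{HS}. They are the \emph{primitive} groups, namely the groups $G\ne1$ in which no non-trivial cyclic Sylow subgroup has a normal complement. For such a group, let $d_0(G)$ be the least dimension of a closed flat manifold with holonomy group $G$ and $b_1=0$.

Write $I_G\subset\Q G$ for the augmentation ideal, so that $\Q G=\Q\oplus I_G$.

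\begin{maintheorem}
Let $G$ be a non-trivial finite group.
\begin{enumerate}
\item The regular representation $\Q G$ is the rational holonomy representation of a closed flat manifold.
\item The same is true of $I_G$ if and only if $G$ is primitive.
\item We have $d(G)\le|G|$, with equality if and only if $|G|$ is prime.
\item If $G$ is primitive, then $d_0(G)\le|G|-1$. Equality holds for $G=(\Z/p)^2$, for every prime $p$.
\end{enumerate}
\end{maintheorem}

\subsection{Earlier work}

\subsubsection{}
The minimal dimension has been computed for special families. These include cyclic and elementary abelian groups, some metacyclic groups, and the groups $\mathrm{PSL}_2(p)$. We refer to \cite{HS,HMSS,Ple} and to the account in \cite{Szc}.

For arbitrary $G$ there are two standard constructions. If $G$ is generated by $r\geq2$ elements, the relation module used in \cite{AK} gives
\[
d(G)\le(r-1)|G|+1.
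\]
The permutation lattice of Cliff and Weiss \cite{CW} gives a torsion-free extension of rank $\sum_C[G:C]$, where $C$ runs over the conjugacy classes of subgroups of prime order. Neither quantity is bounded by a constant multiple of $|G|$.

\subsubsection{}
Szczepa\'nski conjectured that every finite group is the holonomy group of a flat manifold whose rational holonomy representation is multiplicity free \cite{Szc}. Let $s(G)$ be the sum of the dimensions of the irreducible $\Q G$-modules. The conjecture predicts that
\begin{equation}\label{eq:prediction}
d(G)\le s(G)\le|G|.
\end{equation}
To our knowledge the weaker inequality $d(G)\le|G|$ was open. The conjecture makes no prediction about $d_0(G)$.

\subsection{The method}
An extension of $G$ by a lattice is torsion free when its class is non-zero on every subgroup of prime order. Our task is to construct such a class without using any irreducible module more often than it occurs in $\Q G$.

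\subsubsection{Different primes.}
The completions of a lattice at different primes can be prescribed independently. One copy of $\Q G$ can therefore serve all primes at once. This localization and the use of Shapiro's lemma are standard in the subject, see \cite{Ple,CW}.

\subsubsection{The case of $p$-groups.}
For a normal subgroup $E$ of a $p$-group $P$ we have $I_P=I_{P/E}\oplus\Ind_E^PI_E$. We take $E\simeq(\Z/p)^2$. The second summand then deals with the torsion in $E$, and the first deals by induction with the torsion outside $E$. The induction ends at five families of groups, which we treat directly. For $(\Z/p)^2$ the construction is the one of Hiller and Sah \cite{HS}, and for the quaternion group we use the Hantzsche--Wendt group.

\subsubsection{A consequence for projective manifolds.}
Doubling the lattice gives the following statement. For $G=(\Z/2)^2$ it produces threefolds of the type found by Igusa.

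\begin{corollary}\label{cor:CY}
Let $G$ be a primitive group. Then $G$ acts freely and without translations on an abelian variety $A$ of dimension $|G|-1$, in such a way that $A/G$ has trivial canonical bundle and $b_1=0$.
\end{corollary}

\subsection{Towards the multiplicity-free conjecture}

\subsubsection{Nilpotent groups.}
For these groups we obtain the full prediction \eqref{eq:prediction}. Let $f(G)$ denote the least dimension of a faithful $\Q G$-module.

\begin{theorem}\label{thm:nilpotent}
If $G\neq1$ is nilpotent, then $d(G)\le s(G)$. Moreover, every $p$-group $P\neq1$ satisfies
\[
f(P)\le d(P)<f(P)+3\sqrt{|P|}.
\]
\end{theorem}

\subsubsection{What is not proved.}
We do not prove Szczepa\'nski's conjecture itself, even for $p$-groups. The modules in Theorem \ref{thm:nilpotent} have at most the predicted dimension, but they can have repeated constituents. We also do not know whether $d(G)\le s(G)$ for every finite group.

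\section{Detecting torsion}\label{sec:detect}

This section translates the construction of flat manifolds into a question about rational representations, which can be asked one prime at a time. The outcome is Proposition \ref{prop:localglobal}. All groups denoted $G$, $H$ or $P$ are finite.

\subsection{Special classes}

\subsubsection{}
Let $L$ be a $\Z G$-lattice. A class $\alpha\in H^2(G,L)$ is \emph{special} if its restriction to every subgroup of prime order is non-zero. We rely on the following classical criterion, see \cite[Chapter III]{Cha}.

\begin{proposition}\label{prop:criterion}
Let $L$ be a faithful $\Z G$-lattice of rank $n$. The extension of $G$ by $L$ defined by a special class is the fundamental group of a closed flat $n$-manifold, with holonomy group $G$ and rational holonomy representation $\Q\otimes L$. Every closed flat manifold arises in this way, and its first Betti number is the rank of $L^G$.
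\end{proposition}

If $C$ is cyclic, then $H^2(C,L)$ is a quotient of $L^C$. So when $L$ carries a special class,
\begin{equation}\label{eq:fixed}
L^C\neq0\qquad\text{for every subgroup $C$ of prime order}.
\end{equation}

\subsubsection{}
In what follows $(R,K)$ is either $(\Z,\Q)$ or $(\Z_p,\Q_p)$, where $\Z_p$ denotes the $p$-adic integers. All $KG$-modules are finite-dimensional.

\begin{definition}
Let $\Ccal$ be a set of subgroups of $G$ of prime order. A $KG$-module $V$ \emph{detects} $\Ccal$ if there are an $RG$-lattice $L$ spanning $V$ and a class in $H^2(G,L)$ whose restriction to every member of $\Ccal$ is non-zero.
\end{definition}

Thus the rational holonomy representations are exactly the faithful $\Q G$-modules that detect the subgroups of prime order. A class that is non-zero on $C$ is also non-zero on the conjugates of $C$.

\begin{lemma}\label{lem:rules}
The following properties hold.
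\begin{enumerate}
\item If $V$ detects $\Ccal$ and $V'$ detects $\Ccal'$, then $V\oplus V'$ detects $\Ccal\cup\Ccal'$. In particular, every module containing $V$ detects $\Ccal$.
\item Let $N$ be normal in $G$, and let $V$ be a module for $G/N$ that detects $\Ccal$. As a module for $G$, it detects the set of subgroups that map isomorphically onto a member of $\Ccal$.
\item Let $H\le G$. If a $KH$-module $W$ detects $\Ccal$, then $\Ind_H^GW$ detects the $G$-conjugates of the members of $\Ccal$.
\item Let $L$ be a lattice spanning $V$, and let $u:G\to V/L$ be a $1$-cocycle. Then $V$ detects the set of subgroups $C$ of prime order that act trivially on $V$ and satisfy $u|_C\ne0$.
\item If a $\Q G$-module $V$ detects a set of subgroups of order $p$, then so does $\Q_p\otimes V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the direct sum of the lattices and of the classes. The second assertion follows from Maschke's theorem. For (2), inflate the class.

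For (3), let $M\subset W$ be a lattice and $\beta\in H^2(H,M)$ a class that is non-zero on the members of $\Ccal$. By Shapiro's lemma, the composition of restriction and projection
\[
H^2(G,\Ind_H^GM)\to H^2(H,\Ind_H^GM)\to H^2(H,M)
\]
is bijective. Let $\alpha$ be the preimage of $\beta$. For $C\in\Ccal$ the projection sends $\alpha|_C$ to $\beta|_C$, so $\alpha|_C\neq0$.

For (4), the higher cohomology of $V$ vanishes. Hence the connecting map $H^1(G,V/L)\to H^2(G,L)$ is an isomorphism, and it commutes with restriction. If $C$ acts trivially on $V$, then $H^1(C,V/L)=\operatorname{Hom}(C,V/L)$, and $u|_C$ is a non-zero element of this group.

For (5), the group $H^2(C,L)$ is killed by $p$, so it equals $H^2(C,\Z_p\otimes L)$.
\end{proof}

\subsubsection{}
We will keep track of multiplicities through two identities. Inducing $\Q H=\Q\oplus I_H$ from a subgroup $H$ gives
\begin{equation}\label{eq:subgroup}
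\Q G\simeq\Q[G/H]\oplus\Ind_H^GI_H,\qquad\text{hence}\qquad\Ind_H^GI_H\subset I_G.
\end{equation}
For a normal subgroup $N$ this becomes
\begin{equation}\label{eq:normal}
I_G\simeq I_{G/N}\oplus\Ind_N^GI_N.
\end{equation}

\subsection{One prime at a time}

\begin{proposition}\label{prop:localglobal}
Let $V$ be a faithful $\Q G$-module. Suppose that, for each prime $p$ dividing $|G|$, the module $\Q_p\otimes V$ detects the subgroups of order $p$. Then $V$ is the rational holonomy representation of a closed flat manifold.
\end{proposition}

\begin{proof}
For each such $p$, choose a $\Z_pG$-lattice $L_p$ spanning $\Q_p\otimes V$ and a class $\alpha_p\in H^2(G,L_p)$ that is non-zero on all subgroups of order $p$. Fix a $\Z G$-lattice $M$ spanning $V$. After multiplying $L_p$ by a power of $p$, we may assume $L_p\subset\Z_p\otimes M$. Put
\[
L=\ker\Big(M\to\bigoplus_p(\Z_p\otimes M)/L_p\Big).
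\]
The summand indexed by $p$ is a finite $p$-group. Since $\Z_p$ is flat over $\Z$, it follows that $\Z_p\otimes L=L_p$.

The group $H^2(G,L)$ is finite. Its $p$-primary part is $\Z_p\otimes H^2(G,L)=H^2(G,L_p)$, and this identification commutes with restriction. The class with primary components $\alpha_p$ is therefore special, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{The augmentation ideal of a $p$-group}\label{sec:pgroups}

We now prove the statement on which the Main Theorem rests.

\begin{theorem}\label{thm:pgroup}
If $P$ is a non-cyclic $p$-group, then $I_P$ detects the subgroups of order $p$.
\end{theorem}

We first check it for five families of groups, and then reduce every other $p$-group to these.

\subsection{The basic cases}

\subsubsection{}
Let $\zeta$ be a primitive $p$-th root of unity. For a non-zero homomorphism $\lambda:P\to\Z/p$, let $U_\lambda$ be the field $\Q(\zeta)$, with $g$ acting as multiplication by $\zeta^{\lambda(g)}$. This is the irreducible module $I_{P/\ker\lambda}$. Non-proportional homomorphisms give non-isomorphic modules.

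\begin{lemma}\label{lem:cyclotomic}
Let $y:P\to\Z/p$ be another homomorphism. Then $U_\lambda$ detects the set of subgroups of order $p$ on which $\lambda$ vanishes and $y$ does not.
\end{lemma}

\begin{proof}
Take $L=\Z[\zeta]$, and let $t$ be the class of $(1-\zeta)^{-1}$ in $U_\lambda/L$. It has order $p$. It is fixed by $P$, because $(\zeta-1)(1-\zeta)^{-1}=-1\in L$. So $u(g)=y(g)t$ is a cocycle, and we apply Lemma \ref{lem:rules}(4).
\end{proof}

\subsubsection{The group $(\Z/p)^2$.}\label{case:rank2}
Each subgroup $C$ of order $p$ is the kernel of some $\lambda$, so $I_{P/C}$ detects $C$ by Lemma \ref{lem:cyclotomic}. Since $I_P=\bigoplus_CI_{P/C}$, the theorem holds for this group.

\subsubsection{The group $(\Z/p)^3$.}\label{case:rank3}
Let $x_1,x_2,x_3$ be the coordinates. We apply Lemma \ref{lem:cyclotomic} to the following $p+2$ pairs.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
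\hline
\lambda&y&\text{generators $c$ of the subgroups detected}\\
\hline
x_2-ax_1\quad(a\in\Z/p)&x_1&c_1\neq0,\ c_2=ac_1\\
x_1&x_3&c_1=0,\ c_3\neq0\\
x_3&x_2&c_3=0,\ c_2\neq0\\
\hline
\end{array}
\]
Every $c\ne0$ occurs in the last column. The homomorphisms $\lambda$ are pairwise non-proportional, so the sum of the $U_\lambda$ is contained in $I_P$.

\subsubsection{Heisenberg and dihedral groups.}\label{case:heis}
Let $P$ be the non-abelian group of order $p^3$ and exponent $p$, with $p$ odd, or a dihedral $2$-group of order at least $8$. In both cases the centre $Z$ has order $p$ and lies in the Frattini subgroup $\Phi$, and $P/\Phi\simeq(\Z/p)^2$.

Let $C_0,\dots,C_k$ represent the conjugacy classes of non-central subgroups of order $p$. We have $k=p$ in the first case and $k=1$ in the second. No $C_i$ lies in $\Phi$. Put $E_i=ZC_i\simeq(\Z/p)^2$. Applying \eqref{eq:subgroup} to $Z\le P$, and then to $E_0/Z\le P/Z$, we obtain
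\begin{equation}\label{eq:three}
\Q P\simeq\Q[P/E_0]\ \oplus\ \Ind_{E_0}^PI_{E_0/Z}\ \oplus\ F,\qquad F=\Ind_Z^PI_Z.
\end{equation}
Here $F$ is the part of $\Q P$ on which $Z$ has no non-zero fixed vector. We use the three summands in turn.

\begin{itemize}
\item Choose $\lambda\ne0$ vanishing on $C_0$, and $y$ not vanishing on $C_0$. As $Z\subset\Phi$, the homomorphism $\lambda$ vanishes on $E_0$. Hence $U_\lambda\subset\Q[P/E_0]$, and $U_\lambda$ detects $C_0$.

\item The second summand detects $Z$, by \ref{case:rank2} and Lemma \ref{lem:rules}(3).

\item For the same reason, $F_i=\Ind_{E_i}^PI_{E_i/C_i}$ detects $C_i$. This module is contained in $\Q P$ and has no non-zero $Z$-fixed vector, so $F_i\subset F$. We claim that $F_1\oplus\dots\oplus F_k$ embeds in $F$.

In the dihedral case $k=1$ and there is nothing more to check. In the other case the irreducible characters that are non-trivial on $Z$ form one Galois orbit, so $F$ is isotypic. As $\dim F_i=p(p-1)$ and $\dim F=p^2(p-1)$, we get $F\simeq F_1\oplus\dots\oplus F_p$.
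\end{itemize}

Therefore $U_\lambda\oplus\Ind_{E_0}^PI_{E_0/Z}\oplus F$ detects the subgroups of order $p$. By \eqref{eq:three} it is a submodule of $\Q P$. It has no trivial constituent, so it lies in $I_P$.

\subsubsection{The quaternion group.}\label{case:Q8}
Let $\Gamma$ be the Hantzsche--Wendt group, generated by the following isometries of $\R^3$:
\[
a(x)=(x_1+\tfrac12,\,-x_2+\tfrac12,\,-x_3),\qquad b(x)=(-x_1,\,x_2+\tfrac12,\,-x_3+\tfrac12).
\]
The elements $a^2$, $b^2$ and $(ab)^2$ are the translations by $e_1$, $e_2$ and $-e_3$. They generate a normal subgroup $\Z^3$ with quotient $(\Z/2)^2$.

Let $L\subset\Z^3$ consist of the vectors with even coordinate sum. It is normal in $\Gamma$. The quotient $P=\Gamma/L$ has order $8$, and in it $a^2=b^2=(ab)^2\neq1$. So $P$ is the quaternion group $Q_8$, and its only subgroup of order $2$ is $Z=\Z^3/L$.

The preimage $\Z^3$ of $Z$ is torsion free, so the extension $0\to L\to\Gamma\to P\to1$ does not split over $Z$. Hence $\Q\otimes L$ detects $Z$. This module is the sum of the three non-trivial characters of $P/Z$, so it lies in $I_P$.

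\subsection{Proof of Theorem \ref{thm:pgroup}}

\subsubsection{}\label{par:reduction}
We argue by induction on $|P|$. Suppose that a proper non-cyclic subgroup $H$ contains all elements of order $p$. Then $\Ind_H^PI_H$ detects the subgroups of order $p$, by induction and Lemma \ref{lem:rules}(3), and we conclude by \eqref{eq:subgroup}. From now on we assume that there is no such $H$.

\subsubsection{}
Suppose that $P$ has a normal subgroup $E\simeq(\Z/p)^2$. By \ref{case:rank2} we may assume $E\neq P$, and $\Ind_E^PI_E$ detects the subgroups of order $p$ contained in $E$.

If $P/E$ is not cyclic, then $I_{P/E}$ detects all the other subgroups of order $p$, by induction and Lemma \ref{lem:rules}(2). The result follows from \eqref{eq:normal}.

If $P/E$ is cyclic, the preimage of its subgroup of order $p$ is non-cyclic and contains all elements of order $p$. By \ref{par:reduction} this preimage is $P$, so $|P|=p^3$. The subgroup generated by the elements of order $p$ contains $E$, so it too equals $P$. The only groups of order $p^3$ generated by elements of order $p$ are $(\Z/p)^3$, the non-abelian group of exponent $p$ for odd $p$, and the dihedral group of order $8$. They were treated in \ref{case:rank3} and \ref{case:heis}.

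\subsubsection{}
Suppose finally that $P$ has no normal subgroup isomorphic to $(\Z/p)^2$. Then every abelian normal subgroup is cyclic. Indeed, the $p$-torsion of a non-cyclic one would contain a subgroup of order $p^2$ that is normal in $P$.

By \cite[Theorem 5.4.10]{Gor}, a non-cyclic $p$-group with this property is a dihedral, semidihedral or generalized quaternion $2$-group. The involutions of a semidihedral group lie in a proper dihedral subgroup. The only involution of a generalized quaternion group lies in a copy of $Q_8$. By \ref{par:reduction}, the group $P$ is therefore dihedral or equal to $Q_8$. These cases are \ref{case:heis} and \ref{case:Q8}. \qed

\section{Arbitrary finite groups}\label{sec:general}

Here we deduce the Main Theorem and Corollary \ref{cor:CY}. The only primes not covered by Section \ref{sec:pgroups} are those with cyclic Sylow subgroups.

\subsection{The regular representation and the augmentation ideal}

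\begin{proposition}\label{prop:prime}
Let $P\ne1$ be a Sylow $p$-subgroup of $G$. Then $\Q_pG$ detects the subgroups of order $p$. So does $\Q_p\otimes I_G$, unless $P$ is cyclic and has a normal complement.
\end{proposition}

\begin{proof}
Every subgroup of order $p$ is conjugate to a subgroup of $P$. If $P$ is not cyclic, Theorem \ref{thm:pgroup} and Lemma \ref{lem:rules}(3) show that $\Ind_P^GI_P\subset I_G$ detects these subgroups. We then extend scalars by Lemma \ref{lem:rules}(5).

Let $P$ be cyclic, and put $N=N_G(P)$. The group $N/C_G(P)$ has order prime to $p$. So there is a unique character $\omega:N\to\Z_p^\times$, with values in the $(p-1)$-th roots of unity, such that
\[
nxn^{-1}=x^{\omega(n)}\qquad(n\in N,\ x\in P).
\]
Its kernel is $C_G(P)$. By the Schur--Zassenhaus theorem, $N=P\rtimes D$ for some subgroup $D$. Choose an embedding $j:P\to\Q_p/\Z_p$, and put $u(xd)=j(x)$ for $x\in P$ and $d\in D$. Then
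\[
u(xd\,x'd')=j(x)+\omega(d)j(x'),
\]
so $u$ is a cocycle with values in $\Q_p(\omega)/\Z_p(\omega)$. The group $P$ acts trivially on $\Q_p(\omega)$. By Lemma \ref{lem:rules}(4) and (3), the module $\Ind_N^G\Q_p(\omega)\subset\Q_pG$ detects the subgroups of order $p$.

If $P$ has no normal complement, Burnside's transfer theorem gives $N\neq C_G(P)$. Then $\omega\neq1$, so the induced module has no trivial constituent and lies in $\Q_p\otimes I_G$.
\end{proof}

\subsubsection{}
The modules $\Q G$ and $I_G$ are faithful. Propositions \ref{prop:localglobal} and \ref{prop:prime} therefore give part (1) of the Main Theorem, and part (2) for primitive groups.

The converse in part (2) is due to Hiller and Sah, and we recall the argument. Let $G=N\rtimes P$, with $P\neq1$ a cyclic Sylow $p$-subgroup, and let $L$ carry a special class. Since $|N|$ is prime to $p$,
\[
0\neq H^2(G,\Z_p\otimes L)=H^2\big(P,(\Z_p\otimes L)^N\big).
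\]
The right-hand side is a quotient of $(\Z_p\otimes L)^G$. Hence $L^G\neq0$, and $\Q\otimes L$ is not $I_G$.

\subsection{Sharpness of the bounds}
The inequalities in parts (3) and (4) follow from parts (1) and (2). We turn to the statements about equality.

\subsubsection{}
Let $V$ be a rational holonomy representation of $G$. If $G=\Z/p$, then $V$ contains $I_G$ because it is faithful, and it contains $\Q$ by \eqref{eq:fixed}. Thus $d(G)=p$.

If $G=(\Z/p)^2$ and $V^G=0$, then \eqref{eq:fixed} shows that $V$ contains $I_{G/C}$ for each of the $p+1$ subgroups $C$ of order $p$. Thus $d_0(G)=p^2-1$, which proves part (4).

\subsubsection{}
It remains to prove that $d(G)<|G|$ when $|G|$ is composite. We use induction on $|G|$. Primitive groups are covered by part (2), so let $G=N\rtimes P$, with $P\ne1$ a cyclic Sylow $p$-subgroup. Lemma \ref{lem:rules}(4), applied to a homomorphism $G\to P\hookrightarrow\Q/\Z$, shows that the trivial module $\Q$ detects the subgroups of order $p$. There are three cases. In them $\zeta_m$ denotes a primitive $m$-th root of unity.

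\begin{itemize}
\item Suppose $N=1$. Then $G$ is cyclic of order $p^k$ with $k\geq2$. The module $\Q\oplus\Q(\zeta_{p^k})$ is a rational holonomy representation, of dimension $1+p^k-p^{k-1}<|G|$.

\item Suppose $N$ has prime order $q$. Let $G$ act on $\Q(\zeta_q)$, with $N$ acting by multiplications and $P$ by the Galois automorphisms corresponding to its action on $N$. Then $V=\Q[G/N]\oplus\Q(\zeta_q)$ is faithful.

The summand $\Q[G/N]=\Ind_N^G\Q$ detects $N$. It also contains $\Q$, so it detects the subgroups of order $p$. By Proposition \ref{prop:localglobal},
\[
d(G)\le|P|+q-1<q|P|=|G|.
\]

\item Suppose $|N|$ is composite. By induction $N$ has a rational holonomy representation $W$ with $\dim W\le|N|-1$. The module $\Ind_N^GW$ is faithful, and it detects the subgroups of prime order other than $p$, as these lie in $N$. Adding $\Q$ gives
\[
d(G)\le|P|(|N|-1)+1<|G|.
\]
\end{itemize}
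This completes the proof of the Main Theorem. \qed

\subsection{Proof of Corollary \ref{cor:CY}}
By part (2), some lattice $L$ spanning $I_G$ carries a special class $\alpha$. The complex torus $A=(\C\otimes L)/(L\oplus iL)$ is a power of an elliptic curve, of dimension $|G|-1$. Represent $\alpha$ by a cocycle $u:G\to I_G/L\subset A$, and let $g\in G$ act on $A$ by $z\mapsto gz+u(g)$.

The lifts of these maps to $\C\otimes L$ form the extension of $G$ by $L\oplus iL$ with class $(\alpha,0)$. This class is special, so the extension is torsion free and the action is free. No element $g\neq1$ acts as a translation, since $I_G$ is faithful. Moreover $b_1(A/G)=0$, since $L^G=0$.

The group $G$ acts on a holomorphic volume form of $A$ through $\det I_G$, which is the sign of the regular permutation representation. An element of order $m$ acts on $G$ with $|G|/m$ cycles of length $m$. Its sign is $-1$ only if $m$ is even and $|G|/m$ is odd. In that case $G$ has a non-trivial cyclic Sylow $2$-subgroup, which has a normal complement by Burnside's transfer theorem. This is impossible for a primitive group, so the volume form descends to $A/G$. \qed

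\section{The dimension bound for nilpotent groups}\label{sec:nilpotent}

This section proves Theorem \ref{thm:nilpotent}. We detect the torsion in each chief factor of a $p$-group by one small permutation module, and then compare the resulting dimension with $f(P)$ and $s(P)$. We use the standard facts that the irreducible characters of a $p$-group are induced from linear characters, and that their degrees are powers of $p$ whose squares are at most the index of the centre \cite{Isa}.

\subsection{One permutation module for each chief factor}

\subsubsection{}
Let $|P|=p^n>1$, and let $\Omega$ be the group of central elements of order dividing $p$. Choose a chief series through $\Omega$,
\[
P=P_0>P_1>\dots>P_n=1,\qquad P_j=\Omega,
\]
where $j<n$. For $0\le i<n$, let $\Bcal_i$ be the set of irreducible complex characters of $P$ that are trivial on $P_{i+1}$ but not on $P_i$. These sets are Galois stable, and they partition the non-trivial irreducible characters.

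The factor $P_i/P_{i+1}$ is central of index $p^i$ in $P/P_{i+1}$. So the characters in $\Bcal_i$ have degree at most $p^{\lfloor i/2\rfloor}$. The squares of their degrees add up to $p^{i+1}-p^i\geq p^i$. Choose $\chi_i\in\Bcal_i$ of least degree $n_i$. Then
\begin{equation}\label{eq:degrees}
n_i\le p^{\lfloor i/2\rfloor},\qquad\sum_{\chi\in\Bcal_i}\chi(1)\ge p^{\,i-\lfloor i/2\rfloor}=p^{\lfloor(i+1)/2\rfloor}.
\end{equation}

\subsubsection{}
Write $\chi_i=\Ind_{A_i}^P\psi_i$, with $\psi_i$ linear. The elements of $P_i$ act by scalars in the corresponding representation. Hence $P_i\subset A_i$, and the kernel of $\psi_i|_{P_i}$ is $P_{i+1}$.

Regard $\psi_i$ as a homomorphism $A_i\to\Q/\Z$. By Lemma \ref{lem:rules}(4) and (3), the module $\Q[P/A_i]$ detects the subgroups of order $p$ that lie in $P_i$ but not in $P_{i+1}$. It follows that
\[
D=\bigoplus_{i=0}^{n-1}\Q[P/A_i]
\]
detects all subgroups of order $p$. By \eqref{eq:degrees},
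\[
\dim D=\sum_{i=0}^{n-1}n_i\le\sum_{i=0}^{n-1}p^{i/2}<\frac{\sqrt{|P|}}{\sqrt p-1}<3\sqrt{|P|}.
\]
The sum of $D$ and any faithful module is a rational holonomy representation. This proves $d(P)<f(P)+3\sqrt{|P|}$. The inequality $f(P)\le d(P)$ is clear.

\subsection{Comparison with $s(G)$}

\subsubsection{}
Let $V_i$ be the irreducible $\Q P$-module containing $\chi_i$. An element of $P_i\setminus P_{i+1}$ acts non-trivially on $V_i$. So the kernel of $\bigoplus_{i\ge j}V_i$ meets $\Omega$ trivially. Every non-trivial normal subgroup of $P$ meets $\Omega$ non-trivially, so this module is faithful. Thus
\begin{equation}\label{eq:upper}
d(P)\le\sum_{i=0}^{n-1}n_i+\sum_{i=j}^{n-1}\dim V_i.
\end{equation}

Let $s_i$ be the sum of the dimensions of the irreducible $\Q P$-modules whose complex constituents lie in $\Bcal_i$. Then $s(P)=1+\sum_is_i$ and $s_i\geq\sum_{\chi\in\Bcal_i}\chi(1)$. We estimate $s_i$ in three ranges.

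\begin{itemize}
\item Let $i>j$. Then $P_{i-1}/P_{i+1}\simeq(\Z/p)^2$ is central in $P/P_{i+1}$. It has $p\geq2$ subgroups of order $p$ other than $P_i/P_{i+1}$. Each of them is the kernel of a character of $P_{i-1}/P_{i+1}$, and that character lies under a member of $\Bcal_i$. These members have different kernels, so they are not Galois conjugate. By the minimality of $n_i$ we get
\[
s_i\geq\dim V_i+n_i.
\]

\item For $i=j$ we use $s_j\geq\dim V_j$.

\item For $i<j$, the estimates \eqref{eq:degrees} telescope:
\[
\sum_{i<j}(s_i-n_i)\geq\sum_{i<j}\big(p^{\lfloor(i+1)/2\rfloor}-p^{\lfloor i/2\rfloor}\big)=p^{\lfloor j/2\rfloor}-1\geq n_j-1.
\]
\end{itemize}
Adding these inequalities shows that $s(P)$ is at least the right-hand side of \eqref{eq:upper}. Hence $d(P)\le s(P)$.

\subsubsection{}
Finally, let $G$ be nilpotent and not of prime power order. Write $G=G_1\times G_2$ with both factors non-trivial. Taking products of flat manifolds and using induction on $|G|$, we find
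\[
d(G)\le d(G_1)+d(G_2)\le s(G_1)+s(G_2).
\]
The irreducible $\Q G$-modules inflated from $G_1$ or from $G_2$ have total dimension $s(G_1)+s(G_2)-1$. There is at least one further irreducible module, on which both factors act non-trivially. So $s(G_1)+s(G_2)\le s(G)$, and Theorem \ref{thm:nilpotent} is proved. \qed

\begin{thebibliography}{HMSS87}

\bibitem[AK57]{AK} L.~Auslander and M.~Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. \textbf{65} (1957), 411--415.

\bibitem[Cha86]{Cha} L.~S.~Charlap, \emph{Bieberbach Groups and Flat Manifolds}, Universitext, Springer, 1986.

\bibitem[CW89]{CW} G.~Cliff and A.~Weiss, \emph{Torsion free space groups and permutation lattices for finite groups}, Contemp. Math. \textbf{93} (1989), 123--132.

\bibitem[Gor80]{Gor} D.~Gorenstein, \emph{Finite Groups}, second edition, Chelsea, 1980.

\bibitem[HMSS87]{HMSS} H.~Hiller, Z.~Marciniak, C.-H.~Sah and A.~Szczepa\'nski, \emph{Holonomy of flat manifolds with $b_1=0$, II}, Quart. J. Math. Oxford \textbf{38} (1987), 213--220.

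\bibitem[HS86]{HS} H.~Hiller and C.-H.~Sah, \emph{Holonomy of flat manifolds with $b_1=0$}, Quart. J. Math. Oxford \textbf{37} (1986), 177--187.

\bibitem[Isa76]{Isa} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[Ple89]{Ple} W.~Plesken, \emph{Minimal dimensions for flat manifolds with prescribed holonomy}, Math. Ann. \textbf{284} (1989), 477--486.

\bibitem[Szc06]{Szc} A.~Szczepa\'nski, \emph{Problems on Bieberbach groups and flat manifolds}, Geom. Dedicata \textbf{120} (2006), 111--118; arXiv:math/0507355.

\end{thebibliography}
\end{document}
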